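\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ww}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Sss}{S^{\mathrm{ss}}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
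\DeclareMathOperator*{\Res}{Res}

\title{The class of the supersingular locus for $\GU(2,n-2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At an inert prime, the supersingular locus of a unitary Shimura variety of signature $(2,n-2)$ is a cycle of middle dimension with $\lfloor n/2\rfloor$ types of irreducible components. For $n\geq 5$ it is not a union of Ekedahl--Oort strata, so the algorithm that computes the classes of those strata does not apply to it. We determine its class in the Chow ring, together with the class and the tautological Chern numbers of each type of component. The formulas are explicit and hold for every $n$ and every odd inert prime.
\end{abstract}

\maketitle

\section{Introduction}

The Eichler--Deuring mass formula counts supersingular elliptic curves in characteristic $p$. It amounts to saying that the supersingular locus of a modular curve has class $p-1$ times the first Chern class of the Hodge bundle. One would like a formula of this kind for every Shimura variety.

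We solve this problem for unitary groups of signature $(2,n-2)$ at inert primes. Fix $n\geq 3$, an imaginary quadratic field, and an odd prime $p$ that is inert in it. Let $S$ be the special fiber over $k=\overline{\ff}_p$ of a $\GU(2,n-2)$ Shimura variety, with hyperspecial level at $p$ and sufficiently small level away from $p$. Let $\Sbar$ be a smooth projective toroidal compactification. The Lie algebra of the universal semi-abelian scheme has a distinguished summand $\cL$ of rank $2$. The Chern classes of $\cL$ generate the \textit{tautological ring} inside the rational Chow ring of $\Sbar$, and this ring is isomorphic to the cohomology ring of $\Gr(2,n)$ \cite{WZ}. Set $m=\lfloor n/2\rfloor$. A basis in the middle degree $n-2$ is given by the Schur polynomials
\[\theta_r := s_{(n-2-r,\,r)}(\cL), \qquad 0\leq r<m,\]
in the Chern roots of $\cL$.

The supersingular locus $\Sss\subset S$ is projective of pure dimension $n-2$. Its irreducible components fall into $m$ \textit{types}, recalled in Section \ref{comp}. We write $S_i$ for the union of the components of type $i$. All of these loci are given their reduced structure.

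Earlier work on the problem follows three lines.

\begin{enumerate}
\item On the moduli space of principally polarized abelian varieties, the classes of the Ekedahl--Oort strata were found by van der Geer and Ekedahl \cite{vdG,EvdG}. From dimension $3$ on, the supersingular locus is not a union of such strata. Its class is the subject of work of van der Geer and Harashita \cite{vdGH}.

\item Wedhorn and Ziegler \cite{WZ} give an algorithm for the classes of Ekedahl--Oort strata on any Shimura variety of Hodge type. For unitary groups at inert primes it reaches the supersingular locus in signatures $(1,n-1)$ and $(2,2)$, where the components are Deligne--Lusztig varieties \cite{VW,HP}. Degrees of such varieties are computed in \cite{Li,Ch2}. In signature $(2,n-2)$ with $n\geq5$, the supersingular locus is no longer a union of Ekedahl--Oort strata \cite{GHN}.

\item Xiao and Zhu \cite{XZ} parametrize the components of middle-dimensional basic loci. They describe the intersections of these components through the dual group, with applications to the Tate conjecture. In signature $(2,n-2)$, Fox and Imai \cite{FI} describe a dense open subset of each component up to perfection, and Fox, Howard and Imai \cite{FHI} determine its scheme structure. As the latter authors point out, the closures are hard to describe outside of types $1$ and $n/2$.
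\end{enumerate}

Throughout, we put $t=-p$. The components of type $1$ can be treated by hand.

\begin{Example} \label{fermat}
A component $X_1$ of type $1$ is the Fermat hypersurface of degree $p+1=1-t$ in $\pp^{n-1}$. On it, $\cL$ is an extension of $\cO(-p)$ by $\cO(1)$, with Chern roots $h$ and $th$, where $h$ is the hyperplane class. Hence
\[\int_{X_1}\theta_r=(1-t)\,s_{(n-2-r,\,r)}(1,t)=t^r-t^{n-1-r}.\]
\end{Example}

For $1<i<n/2$, the natural equations for a component of type $i$ also cut out components of all lower types, each of them many times over (see Example \ref{five}). Our task is to compute the class of the whole zero scheme and to find these multiplicities.

To state the answer, write $(z;q)_d=\prod_{a=0}^{d-1}(1-q^az)$ and
\[I(d,s):=\frac{(t;t)_d}{(t;t)_{d-2s}\,(t^2;t^2)_s},\qquad P_i(z):=\prod_{l=0}^{i-1}(1-t^{-2l}z).\]
The integer $I(d,s)$ is the number of $s$-dimensional isotropic subspaces in a nondegenerate hermitian space of dimension $d$ over $\ff_{p^2}$. For $0\leq r<m$ and $r'=n-1-r$, define
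\begin{align}
y_i(r)&:=t^{i-1}\,\frac{P_i(t^{n-1})^2-P_i(t^{2r})P_i(t^{2r'})}{t^r-t^{r'}}, \label{ydef}\\
x_i(r)&:=\sum_{j=1}^{i}(-1)^{i-j}\,p^{(i-j)(i-j+1)}\,I(n-2j-1,\,i-j)\,y_j(r) &&\text{if } 1\leq i<n/2, \label{xdef}\\
x_i(r)&:=t^{i-1}\,\frac{P_i(t^{n-1})}{t^r-t^{r'}} &&\text{if } i=n/2. \label{xlast}
\end{align}

\begin{theorem} \label{main}
Let $1\leq i\leq m$. Every irreducible component $X$ of $\Sss$ of type $i$ satisfies $\int_X\theta_r=x_i(r)$. In the rational Chow ring of $\Sbar$ we have
\[[S_i]=\sum_{r=0}^{m-1}x_i(r)\,\theta_r, \qquad\text{and hence}\qquad [\Sss]=\sum_{r=0}^{m-1}\Big(\sum_{i=1}^m x_i(r)\Big)\theta_r.\]
The classes $[S_1],\ldots,[S_m]$ form a basis of the tautological ring in degree $n-2$.
\end{theorem}

\begin{remark}
By Pieri's rule, a component of type $i$ has degree
\[(-1)^n\sum_{r=0}^{m-1}\left(\binom{n-2}{r}-\binom{n-2}{r-1}\right)x_i(r)\]
with respect to the Hodge line bundle $\det\cL^\vee$.
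\end{remark}

\begin{remark}
The proof uses the fact that each component lies within one step of a self-dual lattice. It does not treat signatures $(a,b)$ with $a,b\geq 3$, or the other Newton strata.
\end{remark}

Section \ref{comp} recalls the classification of components and looks at the first new case. Section \ref{bundles} sets up zero schemes in Grassmann bundles that map onto the components, and Section \ref{mult} uses tangent spaces to find how many times each component is covered. Section \ref{certain} evaluates Chern numbers on two kinds of Deligne--Lusztig varieties. In Section \ref{calc} we combine these with torus localization and prove Theorem \ref{main}.

\section{Supersingular components} \label{comp}

Let $\ww(R)$ denote the Witt vectors of a ring $R$, with Frobenius $\sigma$, and put $O=\ww(k)$ and $\tau=\sigma^2$. Give $\Lambda=O^n$ the standard dot product and the form
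\[\langle x,y\rangle=x\cdot\sigma(y), \qquad\text{so that}\qquad \langle\tau x,y\rangle=\sigma\langle y,x\rangle.\]
For a lattice $A\subset\Lambda[1/p]$, let $A^\vee=\{x:\langle x,A\rangle\subset O\}$. Then $A^{\vee\vee}=\tau A$. We call $A$ \textit{rational} if $\tau A=A$.

Let $\cN$ be the reduced Rapoport--Zink space of signature $(2,n-2)$, with quasi-isogenies required to preserve the polarization. By Dieudonn\'e theory (see \cite[\S 2.3]{FHI}),
\[\cN(k)=\{A: pA^\vee\subset A\subset A^\vee,\ \length(A^\vee/A)=2\}.\]
The covariant Dieudonn\'e module of the point $A$ is
\begin{equation} \label{dieu}
M=A^\vee\oplus\sigma A, \qquad \mathsf{F}(x,y)=(\sigma y,\,p\,\sigma x).
\end{equation}
The polarization pairs the two summands by a unit multiple of the dot product, and the fiber of $\cL$ is $A^\vee/A$.

Let $J$ be the group of linear automorphisms of $\Lambda[1/p]$ that commute with $\tau$ and scale the form by an element of $\zz_p^\times$. It acts on $\cN$, and it acts transitively on self-dual lattices. If $n$ is even, it also acts transitively on lattices $\Lambda'$ with $\Lambda'^\vee=p^{-1}\Lambda'$, and we fix one of these. Define
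\[X_i^\circ=\{A\in\cN: p\Lambda\subset A,\ \length(\Lambda/(A\cap\Lambda))=i\}.\]
For $1\leq i<n/2$, let $X_i$ be the closure of $X_i^\circ$. For $n$ even, let $X_{n/2}=\{A\in\cN:\Lambda'\subset A\}$.

\begin{theorem}[{\cite{XZ}, \cite{FI}, \cite[Thms.~A and B]{FHI}}] \label{class}
Each of $X_1,\ldots,X_m$ is an irreducible component of $\cN$ of dimension $n-2$, and they represent the $J$-orbits of irreducible components. The stabilizer of $X_i$ is that of $\Lambda$ if $i<n/2$, and that of $\Lambda'$ if $i=n/2$.
\end{theorem}

By the uniformization theorem \cite[Thm.~6.30]{RZ}, $\Sss$ is a finite disjoint union of \'etale quotients $\Gamma\backslash\cN$, where the groups $\Gamma\subset J$ are discrete, cocompact and torsion free. The components of \textit{type $i$} are the images of the translates of $X_i$. Each $\Gamma$ acts freely on lattices, and therefore on components. Thus a component of $\cN$ maps birationally onto its image in $S$, and Chern numbers may be computed on $X_i$.

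\begin{Example}[The case $n=5$, continued in Example \ref{fiveagain}] \label{five}
There are two types of components, both threefolds. A point $A\in X_2^\circ$ determines lattices $\Lambda^-=A\cap\Lambda$ and $\Lambda^+=A+\Lambda$, and such pairs move in a smooth surface. Given the pair, $A/\Lambda^-$ is a line in the three-dimensional space $\Lambda^+/\Lambda^-$, and the condition $A\subset A^\vee$ defines a plane curve of degree $p+1$.

This curve is always reducible. It contains the line $\pp(\Lambda/\Lambda^-)$, whose points belong to $X_1$. We will see that as the pair moves, these lines cover $X_1$ with separable degree $p+1$ and inseparable degree $p^2$.
\end{Example}

\section{Grassmann bundles over Deligne--Lusztig varieties} \label{bundles}

The schemes $Y_i$ of this section were introduced, up to perfection, by Fox and Imai \cite{FI}. A description of $X_i^\circ$ as a scheme, in the same terms, is given in \cite[Thm.~A]{FHI}. A Frobenius twist would change our Chern numbers by a power of $p$, so we construct the schemes directly and prove the properties we use.

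Let $V=\Lambda/p\Lambda=k^n$. If $W$ is a subbundle of the trivial bundle $V$ on a $k$-scheme, then so are its Frobenius pullback $W^{(p)}$, the bundle $\tau W:=W^{(p^2)}$, and the orthogonal $W^\perp$ for the dot product. Frobenius pullbacks are constant to first order, and we use this in every tangent space computation.

Call $W$ \textit{isotropic} if $W\cdot W^{(p)}=0$. For $2i\leq n$, the scheme $\IG(i,n)\subset\Gr(i,V)$ of isotropic subspaces is the zero scheme of a section of $W^\vee\otimes W^{(p)\vee}$. The derivative of this section is the surjection $\Hom(W,V/W)\to\Hom(W,W^{(p)\vee})$. So $\IG(i,n)$ is smooth of dimension $i(n-2i)$, with tangent space $\Hom(W,W^{(p)\perp}/W)$; see also \cite{Ch2}. For $1\leq i\leq n/2$, define
\[D_i=\{(F,W): W\in\IG(i,n),\ F\subset W^{(p)} \text{ of rank } i-1,\ F^{(p)}\subset W\}.\]

\begin{Lemma} \label{Dsmooth}
The scheme $D_i$ is smooth and projective of dimension $n-i-1$, with tangent space
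\[\Hom(F,W^{(p)}/F)\oplus\Hom(W/F^{(p)},W^{(p)\perp}/W).\]
\end{Lemma}
\begin{proof}
On the bundle of hyperplanes $F\subset W^{(p)}$ over $\IG(i,n)$ we have $F^{(p)}\subset\tau W\subset W^{(p)\perp}$. The scheme $D_i$ is the zero scheme of $F^{(p)}\to W^{(p)\perp}/W$. Up to sign, the derivative of this section restricts a tangent vector $W\to W^{(p)\perp}/W$ to $F^{(p)}$. This is surjective and has the stated kernel.
\end{proof}

Given $(F,W)\in D_i(k)$, let $\Lambda^-\subset\Lambda$ be the preimage of $W^\perp$, and let $p\Lambda^+\subset\Lambda$ be the preimage of $F$. Then $p(\Lambda^-)^\vee$ and $(\Lambda^+)^\vee$ are the preimages of $W^{(p)}$ and $F^{(p)\perp}$. The conditions defining $D_i$ are equivalent to
\begin{equation} \label{chain}
p(\Lambda^-)^\vee\subset\Lambda^-\subset(\Lambda^+)^\vee\subset\Lambda\subset\Lambda^+\subset(\Lambda^-)^\vee.
\end{equation}
We obtain vector spaces
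\[G=\Lambda/\Lambda^-\ \subset\ U=\Lambda^+/\Lambda^-\ \subset\ E=(\Lambda^-)^\vee/\Lambda^-\]
of dimensions $i$, $2i-1$ and $2i$. The form $p\langle\ ,\ \rangle$ induces a pairing $\beta:E\otimes U^{(p)}\to k$, and the resulting map $E\to U^{(p)\vee}$ is surjective.

These spaces form vector bundles as follows. Let $\Spec R\subset D_i$ be a small open set. For a section $w$ of $W$ with a lift $\tilde w\in\ww(R)^n$, the vector $p^{-1}\sigma(\tilde w)$ has a value in $E$ at every point. We declare the sections of $E$ to be the $R$-linear combinations of these and of the elements of $\Lambda$. If $w=\sum r_aw_a$, then $\tilde w-\sum[r_a]\tilde w_a$ is the Verschiebung of some $z\in\ww(R)^n$, and so
\[p^{-1}\sigma(\tilde w)=\sum [r_a^p]\,p^{-1}\sigma(\tilde w_a)+z.\]
Thus $E$ is a vector bundle, an extension of $W^{(p)}$ by $G=W^\vee$. The subbundle $U$ is the preimage of $F$.

The pairing $\beta$ is regular. Indeed, a section of $U$ has the form $p^{-1}\tilde f$, where $\tilde f\in\ww(R)^n$ lifts a section of $F$. Its pairing with $x\in\Lambda$ is the reduction of $x\cdot\sigma(\tilde f)$. Its pairing with $p^{-1}\sigma(\tilde w)$ is the reduction of $p^{-1}\sigma(\tilde w\cdot\tilde f)$. This lies in $\ww(R)$, because $W\cdot F=0$ makes $\tilde w\cdot\tilde f$ a Verschiebung.

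Let $\pi:\Gr(i-1,U)\to D_i$ be the Grassmann bundle, with tautological subbundle $\cA$. Define
\[Y_i\subset\Gr(i-1,U)\]
to be the zero scheme of $\beta$, viewed as a section of $\cA^\vee\otimes\cA^{(p)\vee}$. Its expected dimension is $(n-i-1)+i(i-1)-(i-1)^2=n-2$. By \eqref{chain}, the $k$-points of $Y_i$ are the triples $(F,W,A)$ with $A\in\cN(k)$ and $\Lambda^-\subset A\subset\Lambda^+$, where $\cA=A/\Lambda^-$.

If $A\in X_j^\circ$, then $A\cap\Lambda$ and $A+\Lambda$ satisfy \eqref{chain}, and $(A+\Lambda)/\Lambda$ has length $j-1$. So $A$ determines a point of $D_j$, which we denote by $(F_A,W_A)$. The points of $Y_i$ over $A$ correspond to the pairs $(F,W)\in D_i$ with $F_A\subset F$ and $W_A\subset W$. In particular, $Y_i(k)$ maps to $X_1^\circ\cup\cdots\cup X_i^\circ$, and the open subset $Y_i^\circ$ where $\cA\to F$ is an isomorphism maps bijectively to $X_i^\circ$.

For $n$ even, we also apply the construction to the constant lattices $\Lambda^-=\Lambda'$ and $\Lambda^+=p^{-1}\Lambda'$. Here $U=E$ and $\beta$ is nondegenerate, and we get a bijection $\IG(m-1,n)(k)\to X_{n/2}(k)$. The next lemma and its proof include this case.

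\begin{Lemma} \label{family}
Let $T$ be a smooth variety with a morphism to $Y_i$. Then $T(k)\to\cN(k)$ is induced by a morphism $T\to\cN$, and the pullback of $\cL$ is $\ker(E\to\cA^{(p)\vee})/\cA$.
\end{Lemma}
\begin{proof}
The morphism and the identification of bundles are prescribed on $k$-points, so we may work locally. Let $T=\Spec R$. Choose a $p$-adically complete smooth lift $\tilde R$ with a lift $\sigma$ of Frobenius. There is a $\sigma$-equivariant map $\tilde R\to\ww(R)$ lifting the identity of $R$.

Define projective modules $\Lambda^\pm\subset\tilde R[1/p]^n$ by taking preimages as before. By our choice of sections, $(\Lambda^-)^\vee/\Lambda^-$ is the pullback of $E$. Let $A\subset\Lambda^+$ be the preimage of $\cA$. It is projective and satisfies $pA^\vee\subset A\subset A^\vee$. Hence the module $M$ of \eqref{dieu}, with $\sigma A$ read as the span of $\sigma(A)$, is stable under Frobenius and Verschiebung.

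We claim that $M$ is stable under the trivial connection. The differential of $\sigma$ is divisible by $p$. So if a lattice $B$ satisfies $p\,\partial B\subset B$ for all derivations $\partial$, then $\sigma B$ and its dual $B^\vee$ are stable under the connection. This applies to $B=\Lambda^-$, which lies between $p\tilde R^n$ and $\tilde R^n$. It then applies to $B=A$, because $p\,\partial A\subset p(\Lambda^-)^\vee\subset A$.

Thus $M$ is a Dieudonn\'e crystal, isogenous to a constant one. On a smooth variety over $k$, the Dieudonn\'e functor is an equivalence between $p$-divisible groups and Dieudonn\'e crystals \cite[Main Thm.~1]{dJ1}. It therefore provides a $p$-divisible group with the required action, polarization and quasi-isogeny. The Hodge filtration on $A^\vee/pA^\vee$ is $A/pA^\vee$, since this holds at every $k$-point. So $\cL$ pulls back to $A^\vee/A$.
\end{proof}

Accordingly, on $\Gr(i-1,U)$ we write $\cL$ for the class $E-\cA-\cA^{(p)\vee}$ in $K$-theory, and we set
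\[\eta_i(r):=\int_{\Gr(i-1,U)}c_{top}(\cA^\vee\otimes\cA^{(p)\vee})\,\theta_r.\]

\section{Tangent spaces and multiplicities} \label{mult}

In this section $i<n/2$. Our goal is the following relation.

\begin{theorem} \label{multthm}
We have
\[\eta_i(r)=\sum_{j=1}^i p^{2(i-j)}\,I(n-2j-1,\,i-j)\int_{X_j}\theta_r.\]
\end{theorem}

We begin with the term $j=i$.

\begin{Lemma} \label{birat}
The map $Y_i\to D_i$ is smooth of relative dimension $i-1$ at every point $(F,W,A)$ with $W_A^{(p)}\not\subset F$, and in particular along $Y_i^\circ$. The map $Y_i^\circ\to X_i$ is birational. For $n$ even, so is $\IG(m-1,n)\to X_{n/2}$.
\end{Lemma}
\begin{proof}
The vertical derivative of the section defining $Y_i$ is the map
\[\Hom(\cA,U/\cA)\to\Hom(\cA,\cA^{(p)\vee})\]
induced by $\beta$. It is surjective when $\cA$ meets the right kernel of $\beta|_U$ trivially. That kernel is the line $\sigma^{-1}(F)^\perp/W^\perp\subset G$. It lies in $\cA\cap G=W_A^\perp/W^\perp$ exactly when $W_A^{(p)}\subset F$. This proves the first claim.

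Now Lemma \ref{family} gives a morphism $Y_i^\circ\to X_i$, which is dominant and injective on points. It suffices to show that it is injective on tangent spaces. Suppose that it kills a tangent vector at a point $y$. In the notation of the proof of Lemma \ref{family}, lift $y$ to a $\sigma$-equivariant map $\tilde R\to O$, and lift the tangent vector to a derivation $\partial:\tilde R\to O$.

The $p$-divisible group is constant in this direction, so its Hodge filtration is horizontal. This means that $\partial A\subset A_y$. On $Y_i^\circ$ we have $\Lambda^-=A\cap\Lambda$ and $\Lambda^+=A+\Lambda$, so $\partial\Lambda^\pm\subset\Lambda^\pm_y$. Hence the vector is tangent to the fiber of $Y_i^\circ\to D_i$. That fiber is smooth, and we repeat the argument with the fiber as $T$. Now $\Lambda^\pm$ are constant, and $\partial A\subset A_y$ says that the vector is zero in the tangent space to $\Gr(i-1,U_y)$. This last step also proves the claim for $\IG(m-1,n)$.
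\end{proof}

Next we count the points of $Y_i$ over a general point of $X_j$. For $j\leq i$, let $D_{ij}\subset D_i\times D_j$ be the closed subscheme of pairs $((F,W),(F_1,W_1))$ with $F_1\subset F$ and $W_1\subset W$. Let $D_j^\circ\subset D_j$ be the open set where $W_1+\tau W_1$ is not isotropic, and let $D_{ij}^\circ$ be its preimage in $D_{ij}$.

\begin{Lemma} \label{count}
The open set $D_j^\circ$ is dense in $D_j$. The scheme $D_{ij}^\circ$ is smooth of dimension $n-j-1$, and $W_1^{(p)}\not\subset F$ at each of its points. Every closed fiber of $D_{ij}^\circ\to D_j^\circ$ is finite of length $p^{2(i-j)}I(n-2j-1,i-j)$.
\end{Lemma}
\begin{proof}
The locus where $W_1=\tau W_1$ has dimension $j-1<\dim D_j$. Away from it, write $W_1=F_1^{(p)}+kw$ and $\tau W_1=F_1^{(p)}+kw'$. Since $\langle\tau W_1,W_1\rangle=0$, the sum is isotropic exactly when $w\cdot\sigma(w')=0$. By Lemma \ref{Dsmooth}, we may move $w$ in any direction in $W_1^{(p)\perp}$, while $\sigma(w')$ is constant to first order. As $\sigma(w')\notin W_1^{(p)}$, the equation has nonzero derivative. So $D_j^\circ$ is dense.

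Put $s=i-j$. If $W_1^{(p)}\subset F$, then $W_1+\tau W_1\subset W$. If $W_1\subset F^{(p)}$, then $W_1+\tau W_1\subset\tau W$. Neither can happen on $D_{ij}^\circ$, so there we have
\begin{equation} \label{span}
W^{(p)}=F+W_1^{(p)} \qquad\text{and}\qquad W=F^{(p)}+W_1.
\end{equation}
The scheme $D_{ij}$ is the zero scheme in $\Gr(j-1,F)\times_{D_i}\Gr(j,W)$ of the maps $F_1\to W^{(p)}/W_1^{(p)}$ and $F_1^{(p)}\to W/W_1$. The vertical derivative is, up to signs, the direct sum of
\begin{align*}
\Hom(F_1,F/F_1)&\to\Hom(F_1,W^{(p)}/W_1^{(p)}),\\
\Hom(W_1,W/W_1)&\to\Hom(F_1^{(p)},W/W_1).
\end{align*}
Both are surjective, the first by \eqref{span}. So $D_{ij}^\circ$ is smooth of relative dimension $s$ over $D_i$.

It remains to find the fiber over a point $(F_1,W_1)\in D_j^\circ(k)$. Set
\[Q=W_1^{(p)},\qquad V_0=(W_1+\tau W_1)^\perp,\qquad \overline V=V_0/Q.\]
Then $\dim\overline V=n-2j-1$, and the form $\langle\ ,\ \rangle$ descends to $\overline V$. Write $Q=F_1\oplus kf$ and $e=\tau f$. Since $\tau F_1\subset Q$, we have $Q+\tau Q=Q+ke$. Moreover $e\cdot\tau W_1=0$, while $e\cdot W_1\neq0$ by the definition of $D_j^\circ$. Thus $(\tau W_1)^\perp=V_0\oplus ke$. The left kernel of the form on $V_0$ is $V_0\cap(Q+\tau Q)=Q$, so the form on $\overline V$ is nondegenerate.

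For $x\in V_0$ we have $\tau x\in(\tau W_1)^\perp$, and we write
\[\tau x=\bar\tau x+\mu(x)e, \qquad \bar\tau x\in V_0.\]
The maps $\bar\tau$ and $\mu$ are $p^2$-linear. They satisfy $\bar\tau Q\subset Q$, $\mu(F_1)=0$, $\mu(f)=1$, and $\langle\bar\tau x,y\rangle=\langle y,x\rangle^p$ for $x,y\in V_0$. Hence $\bar\tau$ is bijective on $\overline V$. By Lang's theorem, its fixed vectors form a nondegenerate hermitian space over $\ff_{p^2}$ of dimension $n-2j-1$. (These are the Hermitian vectors of \cite{Ch1}.)

Consider a point of the fiber with values in a local Artin ring. By \eqref{span}, it is determined by $F$. We have $F\subset W^{(p)}\subset V_0$, and $F/F_1$ maps isomorphically to a rank $s$ subbundle $L\subset\overline V$. The conditions $F\cdot F^{(p)}=0$ and $\tau F\subset W^{(p)}=F+Q$ say that
\begin{equation} \label{conds}
L \text{ is isotropic}, \qquad L \text{ is $\bar\tau$-stable}, \qquad \mu(F)=0.
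\end{equation}
Conversely, suppose $F_1\subset F\subset V_0$ is such that $F/F_1$ maps isomorphically to a rank $s$ subbundle $L$, and \eqref{conds} holds. Then $W=W_1+F^{(p)}$ is generated by $i$ elements and $W^{(p)}=Q+\tau F=Q+F$. So $W$ is an isotropic subbundle of rank $i$, and we get a point of the fiber.

The first two conditions in \eqref{conds} define $I(n-2j-1,s)$ reduced points of $\Gr(s,\overline V)$. Fix one of them and lift a basis of it to $v_1,\ldots,v_s\in V_0$. Then $F$ is spanned by $F_1$ and vectors $v_a+c_af$ for unique scalars $c_a$. The last condition reads $c_a^{p^2}+\mu(v_a)=0$ for $1\leq a\leq s$, which defines a scheme of length $p^{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multthm}]
Let $Z_j\subset Y_i$ be the reduced locally closed subscheme of triples $(F,W,A)$ with $A\in X_j^\circ$ and $(F_A,W_A)\in D_j^\circ$. On $Z_j$ the map $\cA\to F$ has constant rank, with image $F_A$ and kernel $W_A^\perp/W^\perp$. This gives a morphism $Z_j\to D_{ij}^\circ$. On $D_{ij}^\circ$, our description of the sections of $E$ exhibits the bundle $U$ from $D_j$ as a subquotient of the bundle $U$ from $D_i$. Taking images and preimages gives an isomorphism of reduced schemes
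\[Z_j\cong Y_j^\circ\times_{D_j}D_{ij}^\circ.\]
By Lemma \ref{count}, $Z_j$ has pure dimension $n-2$ and has degree $p^{2(i-j)}I(n-2j-1,i-j)$ over $Y_j^\circ$. By Lemma \ref{birat}, $Y_i$ is smooth of dimension $n-2$ along $Z_j$.

The class $c_{top}(\cA^\vee\otimes\cA^{(p)\vee})$ is therefore represented by a cycle $\sum n_Z[Z]$ supported on $Y_i$, in which the closure of each component of each $Z_j$ has coefficient $1$ \cite[Prop.~14.1]{Fu}. For each $Z$ choose an alteration $Z'\to Z$ with $Z'$ smooth and projective \cite{dJ2}. Lemma \ref{family} gives a morphism $Z'\to X_1\cup\cdots\cup X_i$, compatible with $\cL$.

If this morphism dominates no $X_j$, then $\int_Z\theta_r=0$. If it dominates $X_j$, then $Z$ is the closure of a component of $Z_j$. In that case, since $Y_j^\circ\to X_j$ is birational, the projection formula shows that $\int_Z\theta_r$ is $\int_{X_j}\theta_r$ times the degree of $Z$ over $Y_j^\circ$. Summing over $Z$ proves the theorem.
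\end{proof}

\section{Certain Chern numbers} \label{certain}

We identify a class in $K$-theory with its alphabet of Chern roots, and we write $h_d$ for the complete symmetric functions. The roots of $B^{(p)\vee}$ are $t$ times those of $B$, and we denote this alphabet by $tB$. For $r,r'\geq0$ put
\[\theta_{r,r'}=h_{r'-1}h_r-h_{r'}h_{r-1}.\]
This is antisymmetric in $r,r'$, and $\theta_{r,n-1-r}(\cL)=\theta_r$. On two roots $z_1,z_2$ it takes the value $(z_1^{r'}z_2^r-z_1^rz_2^{r'})/(z_1-z_2)$.

\begin{Lemma} \label{ig}
Let $\cA$ be the tautological subbundle on $\IG(s-1,2s)$, and let $\cL=\cA^{(p)\perp}/\cA$. If $r+r'=2s-1$, then
\[\int_{\IG(s-1,2s)}\theta_{r,r'}(\cL)=t^{s-1}\,\frac{P_s(t^{2s-1})}{t^r-t^{r'}}.\]
\end{Lemma}
\begin{proof}
We may assume $r<r'$. Put $d=s-1$, and let $z_1,\ldots,z_d$ be the roots of $\cA^\vee$. The class of $\IG(d,2s)$ in $\Gr(d,2s)$ is $\prod_{a,b}(z_a-tz_b)$. The integral of a symmetric polynomial $f$ over $\Gr(d,2s)$ is $1/d!$ times the coefficient of $\prod z_a^{2s-1}$ in $f\prod_{a\neq b}(z_a-z_b)$.

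The classes $h_j(\cL)$ are the elementary symmetric functions of $z_1,tz_1,\ldots,z_d,tz_d$. Hence $\theta_{r,r'}(\cL)$ is the Schur polynomial in these $2d$ variables of the partition conjugate to $(r'-1,r)$. It is the quotient of the alternant with exponents $\{0,\ldots,2s-1\}\setminus\{r,r'\}$, in decreasing order, by the Vandermonde determinant
\[t^{\binom d2}\prod_{a\neq b}(z_a-z_b)\prod_{a,b}(z_a-tz_b).\]
So our integral is $t^{-\binom d2}/d!$ times the coefficient of $\prod z_a^{2s-1}$ in the alternant.

Expand the alternant along the pairs of rows $(z_a,tz_a)$. Each pair must receive exponents $\{2s-1-l,\,l\}$ with $l<s$ and $l\neq r$, and then contributes $t^l-t^{2s-1-l}$. There are $d!$ such assignments. All have positive sign, because the pairs of columns are nested. The integral is thus $t^{-\binom d2}\prod_{l<s,\,l\neq r}(t^l-t^{2s-1-l})$, which is the stated value.
\end{proof}

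We turn to $D_i$, where $1\leq i\leq n/2$. Set
\[u=-c_1(W/F^{(p)}),\qquad v=c_1(W^{(p)}/F).\]
Let $[a,b]_q$ denote the alphabet whose $d$th power sum is $(a^d-b^d)/(1-q^d)$ for all $d\geq1$. The $q$-binomial theorem says that
\begin{equation} \label{qbin}
h_d([a,b]_q)=\frac{1}{(q;q)_d}\prod_{l=0}^{d-1}(a-q^lb).
\end{equation}
As alphabets, $G=u+tF$ and $tG=F+v$, while $U=G+F$ and $E=G+tG$. Solving for the power sums gives
\begin{equation} \label{alph}
F=[tu,v]_{t^2},\qquad U=[u,v]_t,\qquad E=[u,tv]_t.
\end{equation}
So all the Chern classes we need are polynomials in $u$ and $v$.

\begin{Lemma} \label{res}
Let $g(z)=\prod_{l=0}^{i-1}(z-t^{2l+1})$. If $\phi$ is homogeneous of degree $n-i-1$, then
\begin{equation} \label{resf}
\int_{D_i}\phi(u,v)=\sum_{l=0}^{i-1}\ \Res_{z=t^{2l+1}}\ \frac{(t;t)_n}{(tz;t)_{n-2i+1}}\cdot\frac{\phi(1,z)}{g(z)}\,dz.
\end{equation}
\end{Lemma}
\begin{proof}
The bundle $F$ has rank $i-1$. The bundle $N=W^\perp/W^{(p)}$ has rank $n-2i$ and alphabet $-E$. Hence $h_i(-F)=0$ and $h_{n-2i+1}(E)=0$. By \eqref{qbin} and \eqref{alph}, these relations are
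\[\prod_{l=0}^{i-1}(v-t^{2l+1}u)=0 \qquad\text{and}\qquad \prod_{a=1}^{n-2i+1}(u-t^av)=0.\]
The two forms are coprime, so the quotient of $\qq[u,v]$ by them has dimension $1$ in degree $n-i-1$. The right side of \eqref{resf} vanishes on multiples of the first form. On a multiple of the second, it is the sum of all residues of a polynomial of degree at most $i-2$ divided by $g$, so it vanishes again. It now suffices to check \eqref{resf} on one class of nonzero degree.

Consider the common zero scheme of the maps
\[F\to W^{(p)}/\tau F \qquad\text{and}\qquad W/F^{(p)}\to W^{(p)\perp}/\tau W=N^{(p)}.\]
It is defined by $F=\tau F$ and $W=\tau W$, so it consists of $I(n,i)(1-t^{2i})/(1-t^2)$ reduced points. The line bundle $W^{(p)}/\tau F$ has first Chern class $tu$. The class of the zero scheme is therefore
\begin{align*}
h_{i-1}(tu-F)\,h_{n-2i}(u-tN)&=h_{i-1}([v,t^3u]_{t^2})\,h_{n-2i}([u,t^2v]_t)\\
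&=\frac{\prod_{l=1}^{i-1}(v-t^{2l+1}u)\,\prod_{a=2}^{n-2i+1}(u-t^av)}{(t^2;t^2)_{i-1}\,(t;t)_{n-2i}}.
\end{align*}
For this class only $z=t$ contributes to the right side of \eqref{resf}. The residue is
\[\frac{(t;t)_n}{(t^2;t^2)_{i-1}\,(t;t)_{n-2i}\,(1-t^2)}=I(n,i)\,\frac{1-t^{2i}}{1-t^2}. \qedhere\]
\end{proof}

\section{The general formula} \label{calc}

To evaluate $\eta_i(r)$, we push forward to $D_i$ and apply Lemma \ref{res}. The residues are values of the pushforward at special points, which we can study by torus localization. We do not sum the resulting terms. We use them only to show that the answer is a polynomial in $t^r$ and $t^{r'}$ of bounded degree, and then we interpolate, letting $n$ vary.

\begin{Lemma} \label{virtual}
For $1\leq i\leq n/2$ we have $\eta_i(r)=y_i(r)$.
\end{Lemma}
\begin{proof}
Fix $i$. Let $r,r'\geq0$ be arbitrary, and write
\[n=r+r'+1,\qquad \xi=t^r,\qquad \xi'=t^{r'}.\]
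Let $a_1,\ldots,a_{i-1}$ be the roots of $\cA$, so that $\mathbf{e}:=c_{top}(\cA^\vee\otimes\cA^{(p)\vee})=\prod_{j,l}(ta_j-a_l)$. The pushforward
\[\pi_*\big(\mathbf{e}\cdot\theta_{r,r'}(U+v-\cA-t\cA)\big)\]
is a universal polynomial in $v$ and the Chern classes of the rank $2i-1$ bundle $U$. Substituting $U=[u,v]_t$ gives a form $\phi_{r,r'}(u,v)$ of degree $n-i-1$.

Let $\eta(r,r')$ be the right side of \eqref{resf} for $\phi=\phi_{r,r'}$. For small $n$ we use the convention $1/(tz;t)_{-d}=\prod_{a=0}^{d-1}(1-t^{-a}z)$. For $n\geq2i$, Lemma \ref{res} shows that $\eta(r,r')$ is the integral of $\mathbf e\cdot\theta_{r,r'}(\cL)$ over $\Gr(i-1,U)$.

\medskip\noindent\textit{Step 1: localization.}
At $(u,v)=(1,t^c)$ with $0\leq c\leq 2i-1$, the alphabet $U$ consists of $1,t,\ldots,t^{c-1}$ and $2i-1-c$ zeros. The value there of any such pushforward is thus a $\mathbb{G}_m$-equivariant integral over the Grassmannian of a representation with these weights, with the equivariant parameter set to $1$. We compute it by localization \cite{EG}.

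A fixed component is given by a subset $\alpha$ of the nonzero weights. It is the Grassmannian $\Gr(d,2i-1-c)$ of the zero weight space, where $d=i-1-|\alpha|$. The restriction of $\mathbf e$ vanishes if $\alpha$ contains two consecutive powers of $t$. It is also divisible by the ordinary class $c_{top}(\cA_0^\vee\otimes\cA_0^{(p)\vee})$ of degree $d^2$, where $\cA_0$ is the tautological bundle of the fixed component. So a component can contribute only if
\begin{equation} \label{contrib}
\alpha\cap t\alpha=\varnothing \qquad\text{and}\qquad 2d\leq 2i-1-c.
\end{equation}

Take $c=2l+1$ and put $s=i-1-l$, so that the zero weight space has dimension $2s$. By \eqref{contrib}, there are two kinds of contributions to $\phi_{r,r'}(1,t^{2l+1})$.
\begin{enumerate}
\item $|\alpha|=l$ and $d=s$. The class of degree $d^2$ has top degree, so the other factors enter only through their weights. Removing $\alpha$ and $t\alpha$ from $1,t,\ldots,t^{2l+1}$ leaves two weights $t^a,t^b$ with $a+b$ odd. The contribution is $\xi^a\xi'^b-\xi^b\xi'^a$ times a constant independent of $r,r'$.
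\item $|\alpha|=l+1$ and $d=s-1$. The nonzero weights of $\cL$ cancel. The contribution is the integral over $\IG(s-1,2s)$ of $\theta_{r,r'}(\cL)$ times a class independent of $r,r'$. It vanishes for $n>2s$. For $n=2s$ it is a constant multiple of $1/(\xi-\xi')$, by Lemma \ref{ig}.
\end{enumerate}
For every $n\geq1$, the value of $(t;t)_n/(tz;t)_{n-2i+1}$ at $z=t^{2l+1}$ is
\[(t;t)_{2l+1}\prod_{a=0}^{2s-1}(1-t^{n-a}).\]
This is a polynomial of degree $2s$ in $\xi\xi'=t^{n-1}$, and it vanishes for $n<2s$.

Call a polynomial in $\xi,\xi'$ \textit{admissible} if it is antisymmetric, all its terms have odd total degree, and it has degree at most $2i-1$ in each variable. Since $(2l+1)+2s=2i-1$, we have found an admissible polynomial $H$ and constants $\epsilon_n$ with
\begin{equation} \label{H}
\eta(r,r')=H(\xi,\xi')+\frac{\epsilon_n}{\xi-\xi'},
\end{equation}
where the last term is present only for even $n\leq 2i-2$.

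\medskip\noindent\textit{Step 2: small $n$.}
For $n<2i$, the number $\eta(r,r')$ is the sum of all residues of a polynomial of degree at most $i-2$ divided by $g$. So it is zero.

For $n=2i$, the scheme $\IG(i,2i)$ consists of $I(2i,i)=P_i(t^{2i-1})$ points. Over each of them, $D_i$ is a copy of $\pp^{i-1}$ on which $E$ is trivial and $E/U=\cO(1)$. Then $\Gr(i-1,U)$ is the zero scheme of $\cA\to\cO(1)$ in $\pp^{i-1}\times\Gr(i-1,E)$, and its class pushes forward to the fundamental class of $\Gr(i-1,E)$. Lemma \ref{ig} gives
\begin{equation} \label{2i}
\eta(r,r')=t^{i-1}\,\frac{P_i(t^{2i-1})^2}{\xi-\xi'} \qquad\text{for } n=2i.
\end{equation}
By \eqref{H}, we conclude that for $n\leq 2i$ the number $(\xi-\xi')H(\xi,\xi')$ depends only on $n$.

\medskip\noindent\textit{Step 3: the case $r=0$.}
Let $n\geq 2i$. The alphabet of $\cL$ is the negative of that of $N\oplus\cA\oplus\cA^{(p)\vee}$, which has rank $n-2$. Hence
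\[\theta_{0,n-1}(\cL)=h_{n-2}(\cL)=h_{n-2i}(E)\prod_j ta_j^2.\]
The pushforward of $\mathbf e\prod_j ta_j^2$ is a form $\psi(u,v)$ of degree $i-1$, independent of $n$.

We evaluate $\psi$ at $(1,t^{2l})$ for $0\leq l\leq i-2$. With $s=i-1-l\geq1$, condition \eqref{contrib} forces $d=s$. The integrand is then divisible by an ordinary class of degree $s^2+2s$, which exceeds the dimension of $\Gr(s,2s+1)$. So these values vanish, and $\psi=\gamma\prod_{l=0}^{i-2}(v-t^{2l}u)$ for some constant $\gamma$.

Put $b=n-2i+1$. By \eqref{qbin} and Lemma \ref{res}, $\eta(0,n-1)$ is the sum of the residues of
\[\frac{(t;t)_n}{(t;t)_{n-2i}}\cdot\frac{\psi(1,z)}{(1-t^bz)\,g(z)}\,dz\]
at the roots of $g$. This differential is regular at infinity, and its only other pole is $z=t^{-b}$. The residue theorem gives
\[\eta(0,n-1)=\gamma\,\frac{\prod_{a=0}^{2i-1}(1-t^{b+a})\prod_{l=0}^{i-2}(1-t^{b+2l})}{\prod_{l=0}^{i-1}(1-t^{b+2l+1})}=\gamma\,\frac{P_i(t^{n-1})^2}{1-t^{n-1}}.\]
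Comparing with \eqref{2i} shows that $\gamma=t^{i-1}$. As this holds for all $n\geq2i$, we get an identity of polynomials $(1-\xi')H(1,\xi')=t^{i-1}P_i(\xi')^2$.

\medskip\noindent\textit{Step 4: interpolation.}
Steps 2 and 3 show that
\[(\xi-\xi')H(\xi,\xi')=t^{i-1}P_i(\xi\xi')^2 \qquad\text{whenever } r+r'\leq 2i-1.\]
The polynomial
\[H_0=t^{i-1}\,\frac{P_i(\xi\xi')^2-P_i(\xi^2)P_i(\xi'^2)}{\xi-\xi'}\]
is admissible. It satisfies the same equations, since $P_i(t^{2r})=0$ for $r<i$. So $\Delta=H-H_0$ is admissible and vanishes at $(t^r,t^{r'})$ whenever $r+r'\leq2i-1$; for $r=r'$ this follows from antisymmetry.

We show by induction on $i$ that any such $\Delta$ is zero. The polynomial $\Delta(1,\xi')$ has $2i$ roots, so $\xi-1$ divides $\Delta$. By parity and antisymmetry,
\[\Delta=(\xi^2-1)(\xi'^2-1)\,\Delta_1.\]
If $i=1$, the degree bound forces $\Delta_1=0$. Otherwise $\Delta_1(t\xi,t\xi')$ satisfies the hypotheses for $i-1$, so it is zero. Hence $H=H_0$, and the lemma follows from \eqref{H}.
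\end{proof}

To pass from Chern numbers to classes, we must know that $[S_i]$ is tautological. The corresponding statement for Newton strata is announced in the introduction of \cite{WZ}. The argument below follows Brokemper's treatment of truncated displays \cite{Br}.

\begin{Lemma} \label{taut}
The class $[S_i]$ lies in the tautological ring of $\Sbar$.
\end{Lemma}
\begin{proof}
Let $\cZ_\ell$ be the stack of $\ell$-truncated displays with unitary structure of signature $(2,n-2)$; see \cite{Lau,BP,Zh}. It is the quotient of the level $\ell$ Witt vector jet group of $\GU_n$ by a smooth affine group, and $\cZ_1$ is the stack of $G$-zips. The map $\cZ_\ell\to\cZ_1$ is a composite of affine bundles and a gerbe for a smooth connected unipotent group. So pullback of Chow groups along it is surjective, and this remains true over any closed substack of $\cZ_1$.

The map $S\to\cZ_1$ extends to $\zeta:\Sbar\to\cZ_1$ \cite{GK}, and the image of $\zeta^*$ is the tautological ring \cite{WZ}. Let $\cZ_\ell'\subset\cZ_\ell$ be the closed substack of $p$-rank zero. Points of the boundary have a nontrivial toric part, so $S'=\zeta^{-1}(\cZ_1')$ is a closed subset of $\Sbar$ contained in $S$.

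The map $S\to\cZ_\ell$ is smooth along $S'$. Indeed, by the theorems of Serre--Tate and Zink \cite{Zi}, deforming a point of $S'$ is the same as deforming its display, and any deformation of the truncated structure matrix lifts to one of the full matrix.

For $\ell$ large, the truncated display of a $k$-point determines its $p$-divisible group with additional structure \cite[Main Thm.~A]{Va}. Two points of $\cN$ with isomorphic $p$-divisible groups differ by an element of $J$, so $S_i$ is a union of fibers of $S'\to\cZ'_\ell$. As this map is smooth, $[S_i]$ is the flat pullback of a cycle on $\cZ_\ell'$. It is therefore rationally equivalent on $S'$ to the pullback of a class on $\cZ_1'$. Pushing forward to $\Sbar$ shows that $[S_i]$ lies in the image of $\zeta^*$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
For $i=n/2$, the equality $\int_{X_i}\theta_r=x_i(r)$ follows from Lemmas \ref{birat} and \ref{ig}. For $i<n/2$, Theorem \ref{multthm} and Lemma \ref{virtual} give the triangular system
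\[y_i(r)=\sum_{j=1}^i p^{2(i-j)}\,I(n-2j-1,\,i-j)\int_{X_j}\theta_r.\]
In terms of Gaussian binomial coefficients we have
\[I(d,a)\,I(d-2a,s)=I(d,a+s)\binom{a+s}{s}_{p^2}, \qquad \sum_{s=0}^{c}(-1)^sp^{s(s-1)}\binom{c}{s}_{p^2}=0 \quad (c>0).\]
Substituting the system into \eqref{xdef} and using these two identities gives $x_i(r)=\int_{X_i}\theta_r$.

Let $\vol=\int_{\Sbar}c_2(\cL)^{n-2}$. Each $\theta_r$ is a self-dual Schubert class, so $\int_{\Sbar}\theta_r\theta_l$ equals $\vol$ if $r=l$ and is zero otherwise. We claim that the number of components of each type is $\vol$. Granting this, $\vol\neq0$ and $\int_{S_i}\theta_r=\vol\cdot x_i(r)$, and Lemma \ref{taut} gives $[S_i]=\sum_rx_i(r)\theta_r$.

To prove the claim we count superspecial points, which are the images of the rational lattices in $\cN$. The bundle $\cL$ is a quotient of a rank $n$ summand $\mathcal{H}$ of de Rham homology, whose Chern classes vanish \cite{WZ}. Let $\mathcal K$ be the kernel. The conjugate filtration gives a second quotient $\mathcal{H}\to\cL^{(p)\vee}$. At $A\in\cN(k)$, these two quotients of $A^\vee/pA^\vee$ are $A^\vee/A$ and $A^\vee/\tau A$.

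The zeros of $\mathcal K\to\cL^{(p)\vee}$ on $\Sbar$ are exactly the superspecial points. They are reduced by Grothendieck--Messing theory, since the conjugate filtration is horizontal. By the dual Cauchy identity, their number is
\[\int_{\Sbar}c_{top}(\mathcal K^\vee\otimes\cL^{(p)\vee})=\vol\sum_{\lambda\subset 2\times(n-2)}t^{|\lambda|}=\vol\cdot\binom n2_t.\]

A rational $A\in\cN(k)$ lies in $I(2,1)$ self-dual lattices, and a self-dual lattice contains $I(n,1)$ such $A$. For $n$ even, a rational $A$ contains $I(n-2,m-1)$ translates of $\Lambda'$, and each translate lies in $I(n,m-1)$ such $A$. Moreover,
\[\frac{I(n,1)}{I(2,1)}=\binom n2_t, \qquad\text{and for $n$ even}\qquad \frac{I(n,m-1)}{I(n-2,m-1)}=\binom n2_t.\]
The groups $\Gamma$ act freely on lattices. Counting incident pairs in two ways therefore shows that the total number of $\Gamma$-orbits of lattices of either kind is $\vol$. By Theorem \ref{class}, this proves the claim.

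Finally, put $\delta_r=t^r-t^{r'}$. Then
\[P_i(t^{2r})P_i(t^{2r'})=\prod_{l=0}^{i-1}\big((1-t^{n-1-2l})^2-t^{-2l}\delta_r^2\big).\]
So for $i<n/2$, the number $\delta_rx_i(r)$ is a polynomial in $\delta_r^2$ of degree exactly $i$ with no constant term. For $i=n/2$ it is a nonzero constant. The numbers $\delta_r^2=p^{2r}+p^{2r'}-2t^{n-1}$ with $0\leq r<m$ are distinct and nonzero. Hence the matrix $(x_i(r))$ is invertible, and the $[S_i]$ form a basis. \qed

\begin{remark}
For $n=3$ the theorem gives $[\Sss]=(p^2-1)\,c_1(\cL^\vee)$. For $n=4$ it gives
\[[S_1]=(p^3+1)\theta_0-p(p+1)\theta_1, \qquad [S_2]=-p(p+1)\theta_0+(p^3+1)\theta_1,\]
so that $[\Sss]=(p-1)(p^2-1)\,c_1(\cL^\vee)^2$.
\end{remark}

\begin{Example}[The case $n=5$, continued from Example \ref{five}] \label{fiveagain}
Let $\lambda_j=c_j(\cL^\vee)$, so that $\theta_0=-(\lambda_1^3-2\lambda_1\lambda_2)$ and $\theta_1=-\lambda_1\lambda_2$. Formula \eqref{ydef} gives
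\begin{align*}
y_1(0)&=-(p^4-1), & y_1(1)&=p(p^2-1),\\
y_2(0)&=p(p^2-1)^2(p^4-1), & y_2(1)&=-(p^2-1)(p^4-1)^2.
\end{align*}
The numbers $y_2(r)$ belong to the whole family of plane curves in Example \ref{five}. Removing the lines leaves $x_2=y_2-p^2(p+1)y_1$. Therefore
\begin{align*}
[S_1]&=(p^4-1)(\lambda_1^3-2\lambda_1\lambda_2)-p(p^2-1)\lambda_1\lambda_2,\\
[S_2]&=-p(p+1)(p^4-1)(p^3-p^2+1)(\lambda_1^3-2\lambda_1\lambda_2)\\
&\qquad+(p^2-1)(p^8-p^4+p^3+1)\lambda_1\lambda_2.
\end{align*}
With respect to $\lambda_1$, the two types of components have degrees
\[(p-1)^3(p+1) \qquad\text{and}\qquad (p-1)^3(p+1)^2(2p^5+p^4+3p^3+2p^2+p+2).\]
The supersingular locus of the $\GU(2,3)$ Shimura variety has class
\begin{align*}
[\Sss]&=(p^2-1)(p^8-p^4+p^3-p+1)\,\lambda_1\lambda_2\\
&\qquad-(p^4-1)(p^5-p^3+p^2+p-1)\,(\lambda_1^3-2\lambda_1\lambda_2).
\end{align*}
\end{Example}

\end{document}
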